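\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[small,bf]{caption}
\usepackage{longtable}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}

\title{An Acute Triangulation of the Cube with 1201 Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dihedral acute triangulation of the cube with $1201$ tetrahedra is
presented. The smallest one previously known has $1370$. The vertices
have integer coordinates, and symmetry reduces the proof to a table that
can be checked by hand. It is also proved that at least $161$ tetrahedra
are necessary.
\end{abstract}

\section{Introduction}

A triangulation is a face-to-face partition into simplices, and it is
\emph{acute} if all dihedral angles are less than $90^\circ$. Burago and
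Zalgaller proved in 1960 that every polygon has an acute
triangulation~\cite{BZ}. The subject later became important for discrete
maximum principles in the finite element method; see the
survey~\cite{BKKS}. For the square the smallest number of acute
triangles is eight~\cite{L,CL}.

Much less is known about the corresponding number for the cube.
Eppstein, Sullivan, and \"Ung\"or found acute triangulations of $\RR^3$
and of slabs~\cite{ESU}. The cube was then treated independently by
VanderZee, Hirani, Zharnitsky, and Guoy~\cite{VHZG}, who used $1370$
tetrahedra with largest dihedral angle about $84.65^\circ$, and by
Kopczy\'nski, Pak, and Przytycki~\cite{KPP}, who used $2715$. The latter
authors also showed that cubes of dimension four or more have no acute
triangulation. VanderZee et al.\ asked for the smallest possible number
of tetrahedra. They remarked that it exceeds $100$, and they suspected
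that it is less than $1370$. We know of no later improvement of either
bound.

This paper confirms their suspicion and improves both bounds.

\begin{theorem}\label{upper}
The cube has a triangulation with $1201$ tetrahedra in which every
dihedral angle is less than $84.6^\circ$.
\end{theorem}

\begin{theorem}\label{lower}
Every acute triangulation of the cube has at least $161$ tetrahedra.
\end{theorem}

Thus $169$ tetrahedra are saved, and the largest dihedral angle is
slightly reduced as well. The triangulation is described in
Sec.~\ref{sec:tri}, and Sec.~\ref{sec:method} explains how it was
obtained from the one in~\cite{VHZG}. Section~\ref{sec:sym} uses its
symmetries to prove Theorem~\ref{upper}. Theorem~\ref{lower} is proved
in Sec.~\ref{sec:lower}.

\section{The Acute Triangulation}\label{sec:tri}

We work in the cube $C=[-1000,1000]^3$ and call its square faces
\emph{facets}. Let $\Gamma$ be the group of the $24$ maps that permute
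the coordinates and change an even number of signs. The vertices of the
triangulation are the images under $\Gamma$ of the $23$ points in
Table~\ref{tab:v} of the appendix. The tetrahedra are the images of the
$74$ tetrahedra in Tables~\ref{tab:t1} and~\ref{tab:t2}.

There are $246$ vertices, $1488$ edges, $2444$ triangles, and $1201$
tetrahedra. Each edge of the cube is bisected, and each facet is divided
into $14$ triangles. The surface therefore carries $44$ vertices and
$126$ edges. Among the $202$ interior vertices, $174$ have $12$
neighbors, $24$ have $14$ neighbors, and $4$ have $18$ neighbors. These
last four span a regular tetrahedron at the center of the cube.

The \emph{valence} of an edge is the number of tetrahedra containing it.
In any acute triangulation of $C$ the valence is at least $2$ along an
edge of the cube, at least $3$ elsewhere on the surface, and at least
$5$ in the interior. In our triangulation these minimum values are
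attained everywhere except at $42$ interior edges of valence $6$.

\section{Method of Construction}\label{sec:method}

This section explains where the tables come from. The proofs do not
depend on it.

We kept the symmetry group and the combinatorial surface pattern
of~\cite{VHZG}, and we followed that paper in building inward from the
surface. Suppose that a triangulation with this surface has $T$
tetrahedra and $V$ interior vertices. By Euler's formula it has $T+V-41$
interior edges. Let $x$ be the total amount by which the valences exceed
their minimum values. Then $6T=5(T+V-41)+3\cdot102+2\cdot24+x$, so
\[
  T=5V+x+149 .
\]
The triangulation in~\cite{VHZG} has $V=233$ and $x=56$. Ours has
$V=202$ and $x=42$.

To keep both quantities small, we completed vertex links to icosahedra
wherever we could. This imitates the $600$-cell, which also underlies
the subdivision of a tetrahedron introduced by Przytycki and
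\'Swi\k{a}tkowski~\cite{PS} and used in~\cite{KPP}. The exceptions start
at the two vertices of degree six inside each facet. From each of these
twelve vertices a path of three edges of valence $6$ runs into the cube.
The paths meet in threes at the vertices of the central tetrahedron,
whose six edges are the remaining edges of valence $6$.

Of our $23$ vertex orbits, $21$ are displaced versions of orbits
in~\cite{VHZG}. The other five orbits of that paper, with $47$ vertices
in all, are replaced by the two orbits called $Q_2$ and $Z_2$ below,
with $16$ vertices. The new core required the outer layers to move.
Starting near the coordinates in~\cite{VHZG}, we linearized the cosines
of the largest dihedral angles and adjusted the coordinates to satisfy
the resulting linear inequalities.

\section{Symmetries of the Triangulation}\label{sec:sym}

The group $\Gamma$ is generated by the reflections
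\[
R_1(x,y,z)=(y,x,z),\quad R_2(x,y,z)=(-y,-x,z),\quad R_3(x,y,z)=(x,z,y).
\]
Superscripts on a vertex denote reflections, applied from left to right.
For example, $c^{2}=R_2c$ and $W^{13}=R_3R_1W$. Eight of the letters in
Table~\ref{tab:v} carry a subscript $s\in\{1,2\}$. A table row in which
these letters appear without subscripts stands for two rows, one for
each value of $s$, with the subscript $s$ understood.

Tables~\ref{tab:t1} and~\ref{tab:t2} give three numbers for each
tetrahedron: the size $n$ of its orbit, the integer $D$ equal to six
times its volume, and its largest dihedral angle $\theta$. Different
tetrahedra in the tables use different multisets of vertex orbits, so
their orbits are distinct. We now prove Theorem~\ref{upper} by checking
angles, volumes, and incidences.

\paragraph{Angles.}
If $e,f,g$ are the edge vectors leaving one vertex of a tetrahedron, the
cosine of the dihedral angle along $e$ is
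\[
  \frac{(e\times f)\cdot(e\times g)}{|e\times f|\,|e\times g|}.
\]
Applying this formula to the six edges of each tetrahedron gives the
columns $\theta$, which are rounded to the nearest tenth of a degree.
All entries but two are at most $84.5$. One exception is $p_2P_2u_2b$,
at the edge $e=b-P_2=(212,239,125)$. Here
\begin{align*}
 e\times(u_2-P_2)&=(-34028,\,-18801,\,93659),\\
 e\times(p_2-P_2)&=(115486,\,-120838,\,35178).
\end{align*}
The scalar product is $1636853932$, and the cosine is $0.09450$ to five
places. The other exception is $Mu_2bb^3$, where the cosine at $u_2b$
and at $u_2b^3$ is $0.09452$. Since $\cos 84.6^\circ<0.0942$, every
dihedral angle is less than $84.6^\circ$.

\paragraph{Volumes.}
Grouping the tetrahedra of the tables by orbit size gives the following
totals.
\begin{center}\small
\begin{tabular}{|l|r|r|r|r|r|}\hline
orbit size $n$ & 24 & 12 & 6 & 4 & 1\\\hline
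number of orbits & 34 & 28 & 2 & 9 & 1\\
sum of $D$ & 1460547072 & 925084124 & 90357312 & 324671500 & 5030912\\\hline
\end{tabular}
\end{center}
Hence $\sum n=1201$ and
\begin{equation}\label{vol}
  \sum nD=48\,000\,000\,000=6\operatorname{vol}(C).
\end{equation}

\paragraph{Incidences.}
The \emph{link} of a vertex consists of the triangles opposite to it in
the tetrahedra that contain it. It is found by collecting the images of
those table rows in which the letter of the vertex occurs.
Table~\ref{tab:links} lists the result for every interior vertex orbit
except that of $Z_2$. Each link listed is a triangulated sphere. So a
triangle with a vertex in one of these orbits belongs to exactly two
tetrahedra.

No tetrahedron contains both an image of $Z_2$ and a surface vertex, so
only two kinds of triangles remain. A triangle formed by three images of
$Z_2$ belongs to exactly two tetrahedra, one from each of the last two
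orbits in Table~\ref{tab:t2}. A triangle formed by three surface
vertices is an image of
\[
  A_1Mp_1,\qquad A_2Mp_2,\qquad Mp_1p_2,\qquad\text{or}\qquad p_1p_2p_2^1,
\]
and it belongs to exactly one tetrahedron. These four triangles lie in
the facet $z=1000$. Their $14$ images under the group generated by $R_1$
and $R_2$ triangulate that facet: two fill the rhombus
$p_1p_2p_1^2p_2^1$, and twelve fill the ring around it. Their images
under $\Gamma$ therefore triangulate the surface of $C$.

\paragraph{The tetrahedra form a triangulation.}
All the tetrahedra lie in $C$ and have positive volume. Move a point
along a generic path from outside $C$ into $C$, and count the tetrahedra
that contain it. The count becomes one when the point crosses the
surface. It changes by an even number at each interior triangle. So
almost every point of $C$ is covered an odd number of times, and in
particular at least once. By~\eqref{vol}, almost every point is covered
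exactly once. Thus the tetrahedra tile $C$, and the two tetrahedra at an
interior triangle lie on opposite sides of it.

Now let $q\in C$. Any two tetrahedra containing $q$ can be joined by a
generic path in the intersection of $C$ with a small ball about $q$.
Consecutive tetrahedra along this path share a triangle containing $q$.
Therefore the smallest face containing $q$ is the same in all of them.
It follows that two tetrahedra which meet do so in a common face. This
completes the proof of Theorem~\ref{upper}.\qed

\section{A Lower Bound}\label{sec:lower}

Fix any acute triangulation of $C$. We will count tetrahedra that touch
the surface. We use two standard facts about an acute tetrahedron. Its
faces are acute triangles~\cite[Lemma~2]{ESU}. Also, the gradients of
its barycentric coordinates $\lambda_i$ are inward normals, so
$\nabla\lambda_i\cdot\nabla\lambda_j<0$ for $i\ne j$.

\begin{lemma}\label{chord}
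The surface vertices of a tetrahedron either all lie in one facet, or
lie in the relative interiors of two opposite facets.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be perpendicular facets, and let $f$ and $g$ be the
distances to their planes. Suppose that an edge joins
$v\in S\setminus S'$ to $w\in S'\setminus S$, and let $m$ be its
midpoint. Some tetrahedron contains $m-\varepsilon\nabla f$ for all
small $\varepsilon\ge0$, and it has $vw$ as an edge. For its other two
vertices $i$ we have $\lambda_i(m)=0$, so
$\nabla\lambda_i\cdot\nabla f\le0$. Since $f\ge0$ and $f(v)=0<f(w)$,
\[
 \nabla\lambda_v\cdot\nabla f
   =\sum_{j\ne v}f(j)\,\nabla\lambda_v\cdot\nabla\lambda_j<0 .
\]
Since $g\ge0$ and $g(w)=0<g(v)$, we obtain the contradiction
\[
 0=\nabla g\cdot\nabla f=\sum_i g(i)\,\nabla\lambda_i\cdot\nabla f<0 .
\]

Write $\Phi(v)$ for the set of facets containing $v$. We have shown that
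for adjacent vertices these sets are either nested, or differ by
replacing one facet with its opposite. Suppose that no facet contains
all surface vertices of a tetrahedron, and choose among them a vertex
$v$ with $|\Phi(v)|$ least. For each $S\in\Phi(v)$ one of the surface
vertices, say $w_S$, is not in $S$. By minimality, $\Phi(w_S)$ is
$\Phi(v)$ with $S$ replaced by its opposite $-S$. Two such vertices
would differ by two replacements, so $\Phi(v)=\{S\}$ and
$\Phi(w_S)=\{-S\}$. Any other surface vertex misses $S$ or $-S$.
Comparison with $v$ or $w_S$ shows that its set is $\{-S\}$ or $\{S\}$.
\end{proof}

The link of a surface vertex $v$ is a triangulated disk $L$. Call a
triangle of $L$ \emph{inner} if it has no vertex on $\partial L$.

\begin{lemma}\label{inner}
The number of inner triangles is at least $1$ if $v$ is a corner of $C$,
at least $2$ if $v$ is inside an edge of $C$, and at least $5$ if $v$ is
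inside a facet.
\end{lemma}

\begin{proof}
Call a vertex $w$ of $L$ \emph{special} if $vw$ lies along an edge of
$C$. There are $3$, $2$, or $0$ special vertices in the three cases. No
two are adjacent in $L$, because all triangles are acute. By the valence
bounds, special vertices lie in at least two triangles of $L$, other
boundary vertices in at least three, and interior vertices in at least
five. By Lemma~\ref{chord}, every edge of $L$ with both ends on
$\partial L$ lies in $\partial L$.

If an interior vertex of $L$ has three consecutive neighbors on
$\partial L$, the middle one therefore lies in exactly two triangles. It
is special and has no other interior neighbor. In particular, four
consecutive neighbors on $\partial L$ are impossible.

Let $K$ be the subcomplex spanned by the interior vertices of $L$. It is
a deformation retract of the open disk $L\setminus\partial L$. So it is
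a single vertex, or it consists of blocks, each an edge or a
triangulated disk, joined at cut vertices in the pattern of a tree. By
the previous paragraph every vertex of $K$ has at least two neighbors in
$K$. Hence every end block is a disk, and there is an inner triangle.

A vertex that lies in just one triangle of $K$ and is not a cut vertex
has three consecutive neighbors on $\partial L$. It thus determines a
special vertex, and distinct such vertices determine distinct special
vertices. If $K$ has only one triangle, then $K$ is that triangle, and
there are three special vertices. This settles the second case.

In the third case, take an end block. It has at most one cut vertex. If
it had no interior vertex, then at least two of its vertices would each
lie in just one of its triangles, and there would be a special vertex.
So it has an interior vertex, which lies in at least five inner
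triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Call the union of the twelve edges of $C$ the \emph{frame}. We assign
tetrahedra to simplices of the surface. A triangle receives the
tetrahedron containing it. An edge not contained in the frame has
valence at least three, and it receives a tetrahedron around it other
than the first and the last. A vertex receives $1$, $2$, or $5$
tetrahedra corresponding to the inner triangles of Lemma~\ref{inner}.

By Lemma~\ref{chord}, if a tetrahedron is assigned to a simplex that
meets the frame, then its surface vertices are exactly the vertices of
that simplex. Such a tetrahedron is assigned only once. Any other
tetrahedron is assigned at most twice, once in each of two opposite
facets, and we count these assignments with weight $1/2$.

Suppose that a facet has $B$ vertices on its perimeter and $I$ in its
interior. It has $t=B+2I-2$ triangles and $e=B+3I-3$ edges not contained
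in its perimeter. Let $j$ of these $t+e$ simplices miss the perimeter.
Each of the $B-4$ perimeter vertices other than the corners receives two
tetrahedra and lies in two facets. So the total number of tetrahedra is
at least $8+\sum\omega$, where the sum is over the six facets and
\[
 \omega=(B-4)+t+e-\tfrac12 j+\tfrac52 I=3B+\tfrac{15}2 I-9-\tfrac12 j .
\]

Counting angles gives $3t\ge5I+3B-4$, that is, $I\ge2$. If $h$ edges
join two interior vertices of the facet, then $e\ge5I-h$, that is,
$B\ge2I+3-h$. For $I\ge3$, planarity gives $h\le3I-6$ and $j\le5I-11$.
Then $B\ge9-I$ and
\[
 \omega\ge3(9-I)+5I-3.5\ge29.5 .
\]

Let $I=2$, and call an edge a \emph{chord} if it joins two perimeter
vertices without lying in the perimeter. If the two interior vertices
are not adjacent, then the boundary of the star of either one contains a
chord. Thus $e\ge11$, $B\ge8$, and again $\omega\ge29.5$.

If they are adjacent, call the facet \emph{small}. Then there is no
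chord, since the side of a chord without interior vertices would contain
a perimeter vertex lying in only one triangle. The angle count is an
equality, so both interior vertices have degree five. Hence $e=9$,
$B=6$, and $\omega=23.5$. Each interior vertex has four consecutive
neighbors on the perimeter. The middle two lie in only two triangles
each, so they are corners. Consequently two opposite sides of a small
facet are single edges, and the other two sides are subdivided.

At each corner of a small facet exactly one of the two sides is
subdivided. This cannot hold for all three pairs of edges at a corner of
$C$, so three small facets never share a corner. Therefore at most four
facets are small, and the number of tetrahedra is at least
$8+4\cdot23.5+2\cdot29.5=161$.
\end{proof}

\section{Conclusions}

The smallest acute triangulation of the cube has between $161$ and
$1201$ tetrahedra. By reflection in the facets, as in~\cite{VHZG}, any
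union of $k$ cubes of the cubic grid has a triangulation with $1201k$
tetrahedra and dihedral angles below $84.6^\circ$. The triangulation
in~\cite{VHZG} has the further property that each tetrahedron contains
its circumcenter. We did not impose this condition and do not claim it.

We have not determined the exact minimum. The lower bound ignores all
tetrahedra that miss the surface, and we expect the true value to be
much closer to the upper bound. It seems possible that $1201$ is the
minimum among triangulations invariant under $\Gamma$, but we have no
proof. Triangulations with less symmetry, in which some edges of the
cube are left undivided, are a natural place to look for a smaller
example.

\begin{thebibliography}{9}
\bibitem{BKKS} J.~Brandts, S.~Korotov, M.~K\v{r}\'{\i}\v{z}ek, and
J.~\v{S}olc. On nonobtuse simplicial partitions. \emph{SIAM Rev.} 51
(2009), 317--335.
\bibitem{BZ} Yu.~D. Burago and V.~A. Zalgaller. Polyhedral embedding of
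a net (in Russian). \emph{Vestnik Leningrad. Univ.} 15 (1960), 66--80.
\bibitem{CL} C.~Cassidy and G.~Lord. A square acutely triangulated.
\emph{J. Recreational Math.} 13 (1980/81), 263--268.
\bibitem{ESU} D.~Eppstein, J.~M. Sullivan, and A.~\"Ung\"or. Tiling
space and slabs with acute tetrahedra. \emph{Comput. Geom.} 27 (2004),
237--255.
\bibitem{KPP} E.~Kopczy\'nski, I.~Pak, and P.~Przytycki. Acute
triangulations of polyhedra and $\RR^N$. \emph{Combinatorica} 32 (2012),
85--110.
\bibitem{L} H.~Lindgren. \emph{Geometric Dissections}. Van Nostrand,
1964.
\bibitem{PS} P.~Przytycki and J.~\'Swi\k{a}tkowski. Flag-no-square
triangulations and Gromov boundaries in dimension 3. \emph{Groups Geom.
Dyn.} 3 (2009), 453--468.
\bibitem{VHZG} E.~VanderZee, A.~N. Hirani, V.~Zharnitsky, and D.~Guoy. A
dihedral acute triangulation of the cube. \emph{Comput. Geom.} 43
(2010), 445--452. arXiv:0905.3715.
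\end{thebibliography}

\appendix
\section{Vertex Coordinates and Tetrahedra}

The notation for subscripts and superscripts is explained in
Sec.~\ref{sec:sym}.

{\small
\begin{longtable}{|c|l|l|r||c|l|r|}
\caption{The $23$ generating vertices and their orbit sizes $n$. All lie
in the fundamental region $|x|\le y\le z$ of $\Gamma$.}\label{tab:v}\\
\hline
 & $s=1$ & $s=2$ & $n$ & & & $n$\\\hline
$A_s$ & $(1000,1000,1000)$ & $(-1000,1000,1000)$ & 4 & $M$ & $(0,1000,1000)$ & 12\\
$p_s$ & $(345,345,1000)$ & $(-238,238,1000)$ & 12 & $b$ & $(52,399,601)$ & 24\\
$u_s$ & $(324,552,552)$ & $(-229,524,524)$ & 12 & $c$ & $(114,114,618)$ & 12\\
$P_s$ & $(253,253,518)$ & $(-160,160,476)$ & 12 & $E$ & $(72,194,394)$ & 24\\
$X_s$ & $(315,315,315)$ & $(-274,274,274)$ & 4 & $G$ & $(0,0,391)$ & 6\\
$Y_s$ & $(156,348,348)$ & $(-46,330,330)$ & 12 & $W$ & $(42,226,226)$ & 12\\
$Q_s$ & $(201,201,300)$ & $(-123,123,287)$ & 12 & $F$ & $(72,72,258)$ & 12\\
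$Z_s$ & $(141,141,141)$ & $(-68,68,68)$ & 4 & & &\\\hline
\end{longtable}

\begin{longtable}{|l|r|r|r|r|r|}
\caption{The $50$ generating tetrahedra that come in pairs. Here $n$ is
the orbit size, $D$ is six times the volume, and $\theta$ is the largest
dihedral angle in degrees.}\label{tab:t1}\\
\hline
tetrahedron & $n$ & $D$ $(s=1)$ & $\theta$ $(s=1)$ & $D$ $(s=2)$ & $\theta$ $(s=2)$\\\hline
\endfirsthead
\hline
tetrahedron & $n$ & $D$ $(s=1)$ & $\theta$ $(s=1)$ & $D$ $(s=2)$ & $\theta$ $(s=2)$\\\hline
\endhead
$A\,M\,p\,u$ & 24 & 293440000 & 80.1 & 362712000 & 84.5\\
$A\,p\,u\,u^s$ & 12 & 133808640 & 84.5 & 214000080 & 84.0\\
$A\,u\,u^s\,u^{s3}$ & 4 & 81718848 & 84.1 & 149944075 & 83.1\\
$M\,p\,u\,b$ & 24 & 100638020 & 83.9 & 111369902 & 83.9\\
$M\,u\,b\,b^3$ & 12 & 56036416 & 84.5 & 56257808 & 84.6\\
$p\,P\,u\,u^s$ & 12 & 39235152 & 81.0 & 64724180 & 78.0\\
$p\,P\,u\,b$ & 24 & 34619722 & 82.3 & 50265022 & 84.6\\
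$p\,P\,b\,c$ & 24 & 26440706 & 84.5 & 42196988 & 84.3\\
$X\,u\,u^s\,u^{s3}$ & 4 & 25108272 & 71.5 & 39596375 & 76.1\\
$P\,X\,u\,u^s$ & 12 & 18086328 & 81.5 & 29030950 & 77.1\\
$u\,P\,X\,Y$ & 24 & 10064700 & 84.4 & 17215680 & 84.5\\
$u\,P\,Y\,b$ & 24 & 15113856 & 83.4 & 20749576 & 84.2\\
$u\,Y\,b\,b^3$ & 12 & 18887808 & 79.3 & 20249288 & 74.7\\
$b\,P\,Y\,E$ & 24 & 9022336 & 84.4 & 12209648 & 84.2\\
$b\,c\,P\,E$ & 24 & 11216906 & 79.8 & 15518096 & 83.2\\
$P\,Q\,X\,Y$ & 24 & 4621824 & 82.3 & 8241680 & 84.0\\
$P\,Q\,Y\,E$ & 24 & 4836588 & 83.7 & 7296872 & 84.3\\
$X\,Y\,Q\,Q^3$ & 12 & 2775465 & 73.4 & 7933664 & 80.7\\
$X\,Q\,Q^3\,Q^{3s}$ & 4 & 2381643 & 73.9 & 7772944 & 73.0\\
$Y\,W\,Q\,Q^3$ & 12 & 3287790 & 84.2 & 6234624 & 77.9\\
$Y\,W\,Q\,E$ & 24 & 3726108 & 84.1 & 5294656 & 81.5\\
$E\,Q\,W\,F$ & 24 & 3577992 & 78.2 & 4743420 & 84.3\\
$Z\,Q\,Q^3\,Q^{3s}$ & 4 & 2734479 & 75.9 & 8848784 & 70.6\\
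$Z\,W\,Q\,Q^3$ & 12 & 3156219 & 78.5 & 7793280 & 84.4\\
$Z\,Q\,W\,F$ & 24 & 3310344 & 77.7 & 6297160 & 84.4\\\hline
\end{longtable}

\begin{longtable}{|l|r|r|r||l|r|r|r|}
\caption{The other $24$ generating tetrahedra, listed down the left half
and then down the right half.}\label{tab:t2}\\
\hline
tetrahedron & $n$ & $D$ & $\theta$ & tetrahedron & $n$ & $D$ & $\theta$\\\hline
$M\,p_1\,p_2\,b$ & 24 & 167093220 & 83.2 & $c\,G\,E\,E^1$ & 12 & 7283156 & 84.1\\
$p_1\,p_2\,b\,c$ & 24 & 67874650 & 81.2 & $G\,F\,E\,E^1$ & 12 & 4368820 & 80.2\\
$Y_1\,Y_2\,b\,b^3$ & 12 & 13160704 & 80.2 & $P_2\,G\,c\,c^2$ & 12 & 16561920 & 77.7\\
$Y_1\,Y_2\,b\,E$ & 24 & 8413192 & 82.5 & $P_2\,c\,E\,G$ & 24 & 10733860 & 84.5\\
$Y_1\,Y_2\,E\,W$ & 24 & 4518400 & 82.8 & $P_2\,Q_2\,E\,G$ & 24 & 7207270 & 84.5\\
$Z_1\,Z_2\,W\,F$ & 24 & 4648512 & 84.1 & $Q_2\,E\,G\,F$ & 24 & 5318166 & 80.3\\
$p_1\,c\,p_2\,p_2^1$ & 12 & 125464080 & 84.5 & $Q_2\,G\,F\,F^2$ & 12 & 4711392 & 83.5\\
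$p_2\,p_2^1\,c\,c^2$ & 6 & 82915392 & 82.8 & $Q_2\,Z_2\,F\,F^2$ & 12 & 7298496 & 74.5\\
$p_2\,P_2\,c\,c^2$ & 12 & 43281696 & 80.7 & $Z_2\,Z_2^1\,F\,F^2$ & 6 & 7441920 & 77.7\\
$P_1\,c\,E\,E^1$ & 12 & 7133584 & 79.1 & $Z_1\,F\,Z_2\,Z_2^1$ & 12 & 5857248 & 81.6\\
$P_1\,Q_1\,E\,E^1$ & 12 & 4809728 & 80.5 & $Z_1\,Z_2\,Z_2^1\,Z_2^{13}$ & 4 & 6566080 & 74.8\\
$Q_1\,F\,E\,E^1$ & 12 & 3655608 & 78.0 & $Z_2\,Z_2^1\,Z_2^{13}\,Z_2^{132}$ & 1 & 5030912 & 70.5\\\hline
\end{longtable}

\begin{longtable}{|c||c|l|l|c|}
\caption{Links of interior vertices. The link with poles $\mu,\nu$ and
cycles $(\alpha_i)$, $(\beta_i)$ consists of the triangles
$\mu\alpha_i\alpha_{i+1}$, $\alpha_i\alpha_{i+1}\beta_i$,
$\alpha_{i+1}\beta_i\beta_{i+1}$, and $\beta_i\beta_{i+1}\nu$, with
indices taken cyclically.}\label{tab:links}\\
\hline
vertex & $\mu$ & $\alpha_1,\alpha_2,\dots$ & $\beta_1,\beta_2,\dots$ & $\nu$\\\hline
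$u$ & $A$ & $M,\,p,\,u^s,\,u^{s3},\,p^3$ & $b,\,P,\,X,\,P^3,\,b^3$ & $Y$\\
$X$ & $u$ & $u^s,\,P,\,Y,\,P^3,\,u^{s3}$ & $Y^s,\,Q,\,Q^3,\,Y^{s3},\,P^{3s}$ & $Q^{3s}$\\
$Y$ & $u$ & $b,\,P,\,X,\,P^3,\,b^3$ & $E,\,Q,\,Q^3,\,E^3,\,Y_{3-s}$ & $W$\\
$b$ & $M$ & $p_1,\,u_1,\,b^3,\,u_2,\,p_2$ & $P_1,\,Y_1,\,Y_2,\,P_2,\,c$ & $E$\\
$c$ & $p_1$ & $P_1,\,b,\,p_2,\,p_2^1,\,b^1$ & $E,\,P_2,\,c^2,\,P_2^1,\,E^1$ & $G$\\
$P_1$ & $p_1$ & $u_1,\,b,\,c,\,b^1,\,u_1^1$ & $Y_1,\,E,\,E^1,\,Y_1^1,\,X_1$ & $Q_1$\\
$P_2$ & $p_2$ & $u_2,\,b,\,c,\,c^2,\,b^2,\,u_2^2$ & $Y_2,\,E,\,G,\,E^2,\,Y_2^2,\,X_2$ & $Q_2$\\
$E$ & $b$ & $P_1,\,Y_1,\,Y_2,\,P_2,\,c$ & $Q_1,\,W,\,Q_2,\,G,\,E^1$ & $F$\\
$G$ & $c$ & $E,\,P_2,\,c^2,\,P_2^1,\,E^1$ & $Q_2,\,E^2,\,E^{12},\,Q_2^1,\,F$ & $F^2$\\
$Q_1$ & $P_1$ & $Y_1,\,E,\,E^1,\,Y_1^1,\,X_1$ & $W,\,F,\,W^1,\,Q_1^{31},\,Q_1^3$ & $Z_1$\\
$Q_2$ & $P_2$ & $Y_2,\,E,\,G,\,E^2,\,Y_2^2,\,X_2$ & $W,\,F,\,F^2,\,W^2,\,Q_2^{32},\,Q_2^3$ & $Z_2$\\
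$W$ & $Y_1$ & $E,\,Q_1,\,Q_1^3,\,E^3,\,Y_2$ & $F,\,Z_1,\,F^3,\,Q_2^3,\,Q_2$ & $Z_2$\\
$F$ & $Q_1$ & $E,\,W,\,Z_1,\,W^1,\,E^1$ & $Q_2,\,Z_2,\,Z_2^1,\,Q_2^1,\,G$ & $F^2$\\
$Z_1$ & $Q_1$ & $W,\,F,\,W^1,\,Q_1^{31},\,Q_1^3$ & $Z_2,\,Z_2^1,\,F^{31},\,W^{13},\,F^3$ & $Z_2^{13}$\\\hline
\end{longtable}
}

\end{document}
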